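\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}_{\mathrm m}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}_{\C}\,}
\newcommand{\pvol}{\mathrm{pvol}_{\C}\,}

\begin{document}
\title{Classification of hyperbolic Dehn fillings: any number of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon classified the long Dehn fillings of a two-cusped hyperbolic $3$-manifold by their pseudo complex volume. We do so for any number $n$ of cusps, with no assumption on the manifold. The number of fillings with a given pseudo complex volume is bounded, and long fillings with the same pseudo complex volume have the same complex volume. Outside a set of fillings of density zero the bound is $3^n n!$, which is attained if additional cusps may be left unfilled. For two cusps we lower some of Jeon's constants, and give an explicit bound for every manifold in terms of an order of vanishing of its potential function.
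\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result I}

In \cite{I}, Jeon introduced the following invariant of a Dehn filling $\M_s$ of an $n$-cusped hyperbolic $3$-manifold $\M$ along slopes $s=(p_1/q_1,\dots,p_n/q_n)$.\footnote{Manifolds are oriented and of finite volume. By ``$n$-cusped'' we mean that $n$ cusps are singled out to be filled; there may be others, which stay complete. We only consider hyperbolic fillings whose core link is isotopic to a union of $n$ disjoint simple closed geodesics.} If $\lambda_1(s),\dots,\lambda_n(s)$ are the complex lengths of the core geodesics, the \emph{pseudo complex volume} is
\[
\pvol\M_s:=\vol\M-\frac{\pi}{2}\sum_{i=1}^n\lambda_i(s)\pmod{\ii\pi^2\Z}.
\]
We call $s$ and $s'$ \emph{equivalent} if their pseudo complex volumes agree modulo $\ii\pi^2\Q$, and write $N(s)$ for the number of fillings equivalent to $s$. Thus $N(s)$ bounds the number of fillings with the same pseudo complex volume as $\M_s$. A filling is \emph{long} if every $|p_i|+|q_i|$ exceeds a constant depending only on $\M$. Complex lengths are \emph{independent} if they are $\Q$-linearly independent modulo $2\pi\ii\,\Q$.

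The one-cusped case is treated in \cite{I,JO}. For two cusps, it is proved in \cite{I} that long fillings with the same pseudo complex volume are related by a finite set of rational substitutions, and have the same complex volume. The main theorem of the sequel \cite[Theorem 1.3]{II} concerns two cusp shapes in the same quadratic field $K$. It assumes that the potential function has a nonzero quartic term, or that the cusps are strongly geometrically isolated (SGI). It bounds the number of substitutions by
\begin{equation}\label{old}
18,\ 8,\ 3,\ 2\quad\text{for}\quad K=\Q(\sqrt{-3}),\ \Q(\sqrt{-1}),\ \Q(\sqrt{-2}),\ \text{any other field},
\end{equation}
and rests on the corresponding counts of fillings in \cite[Theorems 1.5 and 1.6]{II}. In this paper we always count fillings.

The case of $n$ cusps is posed as a question in \cite{I}. In \cite{anom} it is expected to follow from the Zilber--Pink conjecture together with a description of the anomalous subvarieties of the holonomy variety. Our first theorem answers the question unconditionally. We put two cusps in the same \emph{class} if their shapes are related by a rational M\"obius transformation of positive determinant.

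\begin{theorem}\label{main}
Let $\M$ be an $n$-cusped hyperbolic $3$-manifold. There are finite sets $\mathcal S\subset\mathrm{GL}_2(\Q)$ and $\Sigma\subset\Q\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\item If $s$ and $s'$ are equivalent, then each $p'_i/q'_i$ lies in $\Sigma$ or equals $\sigma(p_j/q_j)$ for some $j$ and some $\sigma\in\mathcal S$. In particular, $N(s)$ is bounded by a constant depending only on $\M$.
\item Long fillings with the same pseudo complex volume have the same complex volume.
\item If $s$ is long and its core lengths are dependent, then $p_i/q_i=\sigma(p_j/q_j)$ for some $\sigma\in\mathcal S$ and two cusps $i\neq j$ of the same class.
\end{enumerate}
\end{theorem}

Part (2) is, for long fillings, one direction of a conjecture in \cite{I}. An independence statement of the kind in (3) was derived in \cite{cos} from the Zilber--Pink conjecture.

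For a class $c$ of $n_c$ cusps, let $w_c$ be $6$ or $4$ if its shapes lie in $\Q(\sqrt{-3})$ or $\Q(\sqrt{-1})$ respectively, and $2$ otherwise.

\begin{theorem}\label{count}
Let $s$ be a long filling of $\M$. Suppose each class $c$ satisfies one of the following:
\begin{enumerate}
\item[(a)] its shapes are not quadratic;
\item[(b)] its cusps are mutually SGI when the other cusps are kept complete;
\item[(c)] the $\lambda_i(s)$, $i\in c$, are independent.
\end{enumerate}
Then
\begin{equation}\label{bound}
N(s)\le\prod_c\Big(\frac{w_c}{2}\Big)^{n_c}n_c!\le 3^n\,n!.
\end{equation}
For every $n$ there is an $\M$ with arbitrarily long fillings that satisfy \textup{(c)} and share their pseudo complex volume in sets of $3^nn!$.
\end{theorem}

By Theorem \ref{main}(3), condition (c) holds on every manifold outside a set of fillings of density zero. Our extremal examples have additional unfilled cusps, as does the example for $18$ in \cite{II}.

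\subsection{Refinement of Theorem \ref{main}}

Let $\X\subset\C^{2n}$ be the analytic holonomy variety of $\M$, with coordinates $u_i,v_i$, and let $x(s)\in\X$ be the Dehn filling point of $s$. A subspace $W\subset\Q^{2n}$ is \emph{special} if the germ $\X_W:=\X\cap W_\C$ has dimension $\frac12\dim W$. If $\X'$ belongs to a second manifold $\M'$, a \emph{partial symmetry} is a rational linear isomorphism $g:W\to W'$ of special subspaces that preserves $\sum du_i\wedge dv_i$ and maps $\X_W$ onto $\X'_{W'}$.

\begin{theorem}\label{refine}
For any cusped hyperbolic $3$-manifolds $\M$ and $\M'$ there is a finite set $\mathcal G$ of partial symmetries such that, for long fillings $s$ of $\M$ and $s'$ of $\M'$,
\begin{equation}\label{rel}
\sum_i\lambda_i(s)\equiv\sum_i\lambda_i(s')\pmod{2\pi\ii\,\Q}
\end{equation}
if and only if $x(s')=g\,x(s)$ for some $g\in\mathcal G$.
\end{theorem}

\subsection{Main result II}

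For two cusps, Theorem \ref{count} leaves only the setting of \cite{II}. Let $d$ be the least integer greater than $2$ such that $u_1^d$ or $u_2^d$ occurs in the potential function. It always exists (Lemma \ref{plane}).

\begin{theorem}\label{two}
Let $\M$ be two-cusped, with both shapes in a quadratic field $K$ containing exactly $w$ roots of unity. For every long $s$,
\[
N(s)\le\max\Big\{\frac{w^2}{2},\ \frac{\gcd(d,w)\,(3d-8)}{4}\Big\}.
\]
In particular $N(s)\le18$ whenever $d\le10$. Moreover:
\begin{enumerate}
\item if $d=4$, then $N(s)\le3$ for $K=\Q(\sqrt{-3})$, $N(s)\le 8$ for $K=\Q(\sqrt{-1})$, and $N(s)\le2$ otherwise;
\item if the quartic part of the potential function is a nonzero multiple of $u_1^2u_2^2$, then $N(s)\le\max\{w^2/2,\,d/2\}$.
\end{enumerate}
\end{theorem}

So the list \eqref{old} becomes $3,8,2,2$ when $d=4$. By Theorem \ref{count} it becomes $18,8,2,2$ for SGI cusps, and for independent core lengths.

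We do not know whether $N(s)\le3^nn!$ holds for all long fillings of every manifold, even when $n=2$. The first inequality in \eqref{bound} does need a hypothesis, according to \cite[Example 3.6]{II}. Also, the manifolds in (2) fall under the quartic assumption of \cite{II}, but for them we recover the bound $18$ only when $d\le36$.\footnote{The argument in \cite{II} for this case relies on Claim 3.5 there, which states $A=(\mathrm{tr}\,B)B-2I$. In that situation $\det B=1$ and $A=B^2=(\mathrm{tr}\,B)B-I$, which does not seem to give the intended contradiction. None of our proofs uses \cite{II}.}

\subsection{Remarks on the approach}

The idea of combining a height bound for Dehn filling points with a finiteness theorem of Bombieri, Masser and Zannier is Jeon's \cite{I}. The height bound is also his \cite{height}; we include a proof by Habegger's method \cite{Hab}. These tools give a lower bound for the multiplicative rank of a Dehn filling point. Our main observation is that the symplectic form gives exactly the opposite inequality. The case of equality is rigid, and replaces any case analysis of anomalous subvarieties.

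We also avoid classifying the automorphisms of $\X$, which occupies most of \cite{II}. A count of orthogonal reflections shows that $N(s)$, in case (c), is controlled by the automorphisms that permute the cusps.

\subsection{Outline of the paper}

Section \ref{prelim} collects the background. Section \ref{structure} describes the linear relations among core lengths. Theorems \ref{refine} and \ref{main} are proved in Section \ref{class}, Theorem \ref{count} in Section \ref{counting}, and Theorem \ref{two} in Section \ref{twocusps}.

\section{Preliminaries}\label{prelim}

\subsection{Holonomy variety}

In this section and the next, $\M$ may be disconnected. Let $m_i,l_i$ be a basis of $H_1(T_i;\Z)$ for the $i$-th cusp torus, with logarithmic holonomies $u_i,v_i$. The following facts are standard.

\begin{theorem}[\cite{Thu,NZ,Yos}]\label{NZ}\leavevmode
\begin{enumerate}
\item $\X$ is the germ at $0$ of the graph $v_i=\frac12\partial\Phi/\partial u_i$. The potential function $\Phi=\sum\tau_iu_i^2+\cdots$ is even in each variable, and $\mathrm{Im}\,\tau_i>0$.
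\item $\exp\X$ is a branch of an irreducible $n$-dimensional variety $X\subset\G^{2n}$ over $\Qb$. The exponential of the complex length of a loxodromic element is an even holomorphic function on $\X$, algebraic over $\Qb(X)$.
\item A long filling corresponds to a point $x(s)\in\X$ with $p_iu_i+q_iv_i=2\pi\ii$, and $x(s)\to0$ as all slopes tend to infinity. If $a_i,b_i$ are integers with $p_ib_i-q_ia_i=1$, then $\lambda_i(s)=-(a_iu_i+b_iv_i)$.
\item $\vol\M_s-\pvol\M_s$ is a universal constant times $\int_0^{x(s)}\sum(u_i\,dv_i-v_i\,du_i)$, the integral being taken in $\X$.
\end{enumerate}
\end{theorem}

Let $V_i=H_1(T_i;\Q)$ and $V=\bigoplus V_i$, with the intersection form $\omega(m_i,l_i)=1$. We identify $(u_i,v_i)$ with $x_i=u_il_i-v_im_i$. Then $u_i=\omega(m_i,x)$, $v_i=\omega(l_i,x)$, $\omega=\sum du_i\wedge dv_i$, and $\X\subset V_\C$ is Lagrangian. We regard $s$ as the tuple of primitive vectors $s_i=p_im_i+q_il_i$, with arbitrary signs. They span a Lagrangian subspace $L=L(s)$ of $V$, and Theorem \ref{NZ}(3) gives
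\begin{equation}\label{point}
x(s)\in\sum_i\lambda_i(s)s_i+2\pi\ii\bigoplus_iH_1(T_i;\Z).
\end{equation}

The Euclidean structures of the cusps give a complex structure $J$ on $V_\R$ and an inner product $\langle a,b\rangle=\omega(a,Jb)$, which we extend to a Hermitian one on $V_\C$. The tangent space $F=\bigoplus F_i$ of $\X$ at $0$ is $\{a+\ii Ja:a\in V_\R\}$. So
\[
\X=\{z+\phi(z):z\in F\},\qquad \phi:F\to\overline F,\qquad\phi(z)=O(|z|^3).
\]
We restrict $z$ to a ball on which $\|d\phi\|\le\frac12$. Every tangent space $\Lambda$ of $\X$ then satisfies $\Lambda\cap\overline\Lambda=0$. Since $L\perp JL$, the $F$- and $\overline F$-components of a vector in $L_\C$ have equal norms, so also $\Lambda\cap L_\C=0$. Hence $x(s)$ is an isolated solution of the filling equations on the normalization of $X$, and $\exp x(s)$ is an algebraic point.

Put $s_i^*=s_i/|s_i|^2$ and $s^*=\sum s_i^*$. Let $U(s)$ be the smallest subspace of $V$ with $x(s)\in U(s)_\C+2\pi\ii\,V$. Its dimension is the rank of the group generated by the coordinates of $\exp x(s)$. By \eqref{point}, $U(s)\subset L(s)$, and for rational $a_i$,
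\begin{equation}\label{perp}
\sum a_i\lambda_i(s)\in2\pi\ii\,\Q\iff\sum a_is_i^*\perp U(s).
\end{equation}

\subsection{Linear algebra}

Call $W\subset V$ \emph{complex} if $JW_\R=W_\R$, and write $F_W=F\cap W_\C$. For a complex $W$ the symplectic and Euclidean complements agree, so the orthogonal projection $\pr_W$ is rational and commutes with $J$. For any $W$ we have
\[
\dim\X_W\le\dim F_W\le\tfrac12\dim W.
\]
Therefore $W$ is special if and only if it is complex and $\phi(F_W)\subset W_\C$. By evenness, any sum of the $V_i$ is special. We write $\mathcal C_i=\X_{V_i}$. The cusps are mutually SGI if $\X=\prod\mathcal C_i$ \cite{NR}.

A complex $W$ is \emph{adapted} to $s$ if $\dim(W\cap L)=\frac12\dim W$. Equivalently, $W_\R$ is stable under the reflection of $V_\R=L_\R\oplus JL_\R$ in $L_\R$. In that case $\pr_WL=W\cap L$.

A rational map $V_j\to V_i$ commuting with $J$ is zero or invertible, and it is zero unless $i$ and $j$ are in the same class. For $i=j$ these maps form the field $\Q(\tau_i)$ if $\tau_i$ is quadratic, and $\Q$ otherwise.

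\begin{lemma}\label{criterion}
Let $s$ be long. If $W$ is special and adapted to $s$, then $x(s)\in W_\C$ if and only if $s^*\in W_\R$.
\end{lemma}

\begin{proof}
Let $\Pi:V_\C\to F$ be the projection along $L_\C$. It is isometric on $\overline F$, and it preserves $W_\C=F_W\oplus(W\cap L)_\C$. The vector
\begin{equation}\label{zeta}
\zeta(s):=2\pi(s^*+\ii Js^*)\in F
\end{equation}
satisfies $\omega(s_i,\zeta)=2\pi\ii$ for all $i$, so $\Pi x(s)=\zeta$. This proves ``only if''. Conversely, $x(s)=z+\phi(z)$, where $z$ is the unique fixed point of the contraction $z\mapsto\zeta-\Pi\phi(z)$ of our ball. If $\zeta\in F_W$, the contraction preserves $F_W$. So $z\in F_W$ and $x(s)\in W_\C$.
\end{proof}

\begin{lemma}\label{plane}
Let $W$ be special of dimension $2$. Then $\phi|_{F_W}$ vanishes to a finite order $e-1\geq 3$. A rational automorphism of $W$ preserving $\X_W$ acts on $F_W$ by an $e$-th root of unity.
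\end{lemma}

\begin{proof}
The set $\exp\X_W$ is a branch of an algebraic curve. As $\exp t$ and $\exp\tau t$ are algebraically independent for $\tau\notin\R$, the curve $\X_W$ is not the line $F_W$. An automorphism acts by some $a$ on $F_W$ and by $\overline a$ on $\overline{F_W}$. Comparing leading terms in $\phi(az)=\overline a\phi(z)$ gives $a^{e-1}=\overline a$. Hence $|a|=1$ and $a^e=1$.
\end{proof}

\subsection{Unlikely intersections}

For an irreducible $Z\subset\G^m$, let $\delta(Z)$ be its codimension in the smallest algebraic subgroup containing it, and $\delta_0(Z)$ its codimension in the smallest coset of a subtorus containing it. The difference $\delta(Z)-\delta_0(Z)$ is the rank of the group of values of the characters that are constant on $Z$. So it cannot increase when $Z$ is enlarged. For a point, $\delta$ is the multiplicative rank of the coordinates. The height $h$ of a point is the sum of the Weil heights of its coordinates.

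\begin{theorem}\label{cited}
Let $Y\subset\G^m$ be irreducible and defined over $\Qb$.
\begin{enumerate}
\item \cite[Lemma 8.1]{BMZ} For any $B$, all but finitely many $P\in Y(\Qb)$ with $h(P)\le B$ and $\delta(P)<m-\dim Y$ lie on an irreducible $Z\subset Y$ with $\dim Z>0$ and $\delta(Z)<m-\dim Y$.
\item \cite[Corollaire 3.7]{Poi} Call an irreducible $Z\subset Y$ \emph{geodesic-optimal} if $\delta_0(Z')>\delta_0(Z)$ for all irreducible $Z'$ with $Z\subsetneq Z'\subset Y$. The smallest cosets containing such $Z$ are translates of finitely many subtori.
\end{enumerate}
\end{theorem}

A sequence in $Y(\Qb)$ is \emph{generic} if every proper closed subset of $Y$ contains only finitely many of its terms. The next proposition follows by a standard induction; compare \cite{HP}.

\begin{proposition}\label{ZP}
If $(P_k)$ is a generic sequence of bounded height in $Y$, then $\delta(P_k)\ge\delta(Y)$ for all large $k$.
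\end{proposition}

\begin{proof}
We use induction on $m$, and may assume $\dim Y>0$. After translating by a torsion point and passing to a subtorus, we may assume $\delta(Y)=m-\dim Y$. Suppose $\delta(P_k)<\delta(Y)$ along a subsequence. Theorem \ref{cited}(1) gives $Z_k\ni P_k$ of positive dimension with $\delta(Z_k)<\delta(Y)$.

Enlarge $Z_k$ inside $Y$ as far as possible without increasing $\delta_0$. This does not increase $\delta$, and makes $Z_k$ geodesic-optimal. Along a further subsequence its smallest coset is $P_kH$, for a fixed subtorus $H\neq1$. Let $P_k'$ be the image of $P_k$ in $\G^m/H$, and $Y'$ the closure of the image of $Y$. Since $(P_k)$ is generic, $\dim Z_k\le\dim Y-\dim Y'$ for large $k$. Thus
\[
\delta(P'_k)=\delta(Z_k)+\dim Z_k-\dim H<m-\dim H-\dim Y'=\delta(Y').
\]
But $(P'_k)$ is generic in $Y'$ and of bounded height, contrary to the induction hypothesis.
\end{proof}

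\section{Linear relations among the core lengths}\label{structure}

Let $(s^k)$ be a sequence of fillings in which every slope tends to infinity, and put $P_k=\exp x(s^k)$. The branch $\exp\X$ is the germ of the normalization $\widetilde X$ of $X$ at a smooth point $o$, so we may regard the $P_k$ as points of $\widetilde X$ converging to $o$. Choose a minimal closed subset $\widetilde Y\subset\widetilde X$ over $\Qb$ containing infinitely many terms, and pass to these terms. Then $\widetilde Y$ is irreducible, contains $o$, and has dimension $r\ge1$.

The germ of $\widetilde Y$ at $o$ gives an analytic germ $\mathcal Y\subset\X$ of pure dimension $r$. The closure $Y\subset\G^{2n}$ of the image of $\widetilde Y$ has dimension $r$, and $(P_k)$ is generic in $Y$. We pass to further subsequences freely.

\subsection{Heights}

\begin{lemma}\label{ht}
Along a subsequence, $h(P_k)$ is bounded.
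\end{lemma}

\begin{proof}
Write $\|pm_i+ql_i\|=|p|+|q|$. We may assume $s^k_i/\|s^k_i\|\to\sigma_i$ for each $i$. The linear forms $\omega(\sigma_i,\cdot)$ are coordinates on $F$, hence on $\X$ near $0$. So $r$ of them, say the first $r$, are coordinates on $\mathcal Y$ near some smooth point. For a large integer $Q$, let $\gamma_i$ be the integral class obtained by rounding the coordinates of $Q\sigma_i$. Consider the monomials $f_i=\exp\omega(\gamma_i,\cdot)$ for $1\le i\le r$.

By \eqref{point},
\[
h(P_k)=\sum_{i=1}^n\|s_i^k\|\,h\big(e^{\lambda_i(s^k)}\big),\qquad h(f_i(P_k))=|\omega(\gamma_i,s^k_i)|\,h\big(e^{\lambda_i(s^k)}\big).
\]
As $k\to\infty$, the ratio $|\omega(\gamma_i,s_i^k)|/\|s_i^k\|$ tends to $|\omega(\gamma_i-Q\sigma_i,\sigma_i)|\le\frac12$. So, for fixed $Q$ and large $k$,
\begin{equation}\label{upper}
\sum_{i\le r}h(f_i(P_k))\le h(P_k).
\end{equation}

The forms $\omega(\gamma_i/Q,\cdot)$ converge to our local coordinates as $Q\to\infty$. Hence, for large $Q$, the image of $\mathcal Y$ under $(\log f_1,\dots,\log f_r)$ contains $Q$ times a fixed open ball in $\C^r$. Counting translates by $2\pi\ii\,\Z^r$ in this set shows that $f=(f_1,\dots,f_r):Y\to\G^r$ has degree at least $cQ^r$, with $c>0$ independent of $Q$.

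On the closure of the graph of $f$ in $(\mathbb P^1)^{2n}\times(\mathbb P^1)^r$, let $E$ and $D$ be the pullbacks of $\mathcal O(1,\dots,1)$ from the first and second factor. They are nef. We have $D^r=r!\deg f\ge cQ^r$, while $D^{r-1}E=O(Q^{r-1})$ by B\'ezout's theorem. Fix $Q$ with $D^r>2r\,D^{r-1}E$. By Siu's criterion \cite[Theorem 2.2.15]{Laz}, this inequality implies that $D-2E$ is big. Therefore $\sum h(f_i(P))\ge2h(P)-O(1)$ on a nonempty open subset of $Y$. Together with \eqref{upper}, this bounds $h(P_k)$.
\end{proof}

\subsection{Special subspaces}

Let $H$ be the smallest algebraic subgroup containing $Y$. It is a subtorus, since $Y$ is irreducible and contains the identity. Let $W\subset V$ be the rational subspace with $H=\exp W_\C$. Then $\mathcal Y\subset W_\C$, so $x(s^k)\in W_\C$ for large $k$.

\begin{proposition}\label{key}
The subspace $W$ is special of dimension $2r$, and $\mathcal Y=\X_W$. For large $k$, $U(s^k)=W\cap L(s^k)$ and this space has dimension $r$.
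\end{proposition}

\begin{proof}
The Zariski tangent space of $\mathcal Y$ lies in $F_W$, so $r\le\dim F_W$. Let $2\rho$ be the rank of $\omega|_W$. As $\omega$ is nondegenerate on $F_W\oplus\overline{F_W}$, we have $\dim F_W\le\rho$. An isotropic subspace of $W$ has dimension at most $\dim W-\rho$, with equality only if it contains the radical of $\omega|_W$. Proposition \ref{ZP} and Lemma \ref{ht} give the first inequality in
\[
\dim W-r\le\dim U(s^k)\le\dim\big(W\cap L(s^k)\big)\le\dim W-\rho\le\dim W-r .
\]
So equality holds throughout, and the radical lies in $L(s^k)$ for all large $k$. A nonzero vector with this property would determine one of the slopes $s^k_i$, which tend to infinity. Hence the radical is zero and $\dim W=2\rho=2r$. Since $\X_W$ contains the $r$-dimensional germ $\mathcal Y$, the subspace $W$ is special. Then $\X_W$ is smooth of dimension $r$, so it equals $\mathcal Y$.
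\end{proof}

\begin{corollary}\label{finite}
For every long $s$ there is a special subspace $W(s)$ with
\[
W(s)_\R=U(s)_\R\oplus JU(s)_\R,\qquad x(s)\in W(s)_\C .
\]
Only finitely many subspaces $W(s)$ occur. Each $W(s)$ is adapted to $s$, and $s^*\in W(s)_\R$.
\end{corollary}

\begin{proof}
Enumerate the special subspaces. If the first two assertions failed, then for each $k$ there would be an $s^k$, with all $\|s^k_i\|>k$, for which none of the first $k$ subspaces has the displayed properties. This contradicts Proposition \ref{key}. Adaptedness follows from $U(s)\subset L(s)$, and the last assertion from Lemma \ref{criterion}.
\end{proof}

The next lemma is needed only for fillings that are not long.

\begin{lemma}\label{theta}
Let $\theta$ be an even, nonvanishing holomorphic function on $\X$, algebraic over $\Qb(X)$. Suppose that for each $k$ some positive power of $\theta(x(s^k))$ lies in the group generated by the $e^{\lambda_i(s^k)}$. Then $\theta(x(s^k))$ is a root of unity along a subsequence.
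\end{lemma}

\begin{proof}
Pass to the subsequence above. The graph of $\theta$ over $\exp\X_W$ is a branch of an irreducible $r$-dimensional variety $Y^+\subset H\times\G$ over $\Qb$, generically finite over $Y$. So the points $(P_k,\theta(x(s^k)))$ are generic in $Y^+$ and of bounded height. They have rank $r$. By Proposition \ref{ZP}, $Y^+$ lies in a subgroup of $H\times\G$ of dimension $2r$, which must project onto $H$. Thus $\theta^a=e^\ell$ on $\X_W$, for some integer $a\ge1$ and linear form $\ell$. Since $\X_W=-\X_W$ and $\theta$ is even, $\ell$ vanishes on $\X_W$. So $\theta^a=1$ there.
\end{proof}

\section{Proofs of Theorems \ref{refine} and \ref{main}}\label{class}

\subsection{Long fillings}

\begin{proof}[Proof of Theorem \ref{refine}]
Assume \eqref{rel}. Apply Corollary \ref{finite} to the filling $t=(s,s')$ of $\M\sqcup\M'$, and put $\Gamma=W(t)\subset V\oplus V'$. Let $\epsilon$ act as $1$ on $V$ and as $-1$ on $V'$, and define
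\[
T=\pr_\Gamma\circ\epsilon:\Gamma\longrightarrow\Gamma .
\]
We claim that $T=0$.

The map $T$ is rational, and it commutes with $J$ and with the reflection in $L(t)$. So $\ker T$ is complex and adapted to $t$. By \eqref{rel} and \eqref{perp}, $\epsilon t^*$ is orthogonal to $U(t)$. It lies in $L(t)_\R$, so it is also orthogonal to $JU(t)$, and hence to $\Gamma$. Thus $Tt^*=0$.

Next we show that $\ker T$ is special. The product $\X\times\X'$ is isotropic both for $\omega$ and for $\omega(\epsilon\,\cdot,\cdot)$. So a tangent space $\Lambda$ of $(\X\times\X')_\Gamma$ is Lagrangian in $\Gamma_\C$ and satisfies $\omega(T\Lambda,\Lambda)=0$. This gives $T\Lambda\subset\Lambda$. Since $\Lambda$ is the graph of $d\phi_z|_{F_\Gamma}$ for some $z\in F_\Gamma$, all these derivatives commute with $T$. If $z\in F_\Gamma$ and $Tz=0$, then
\[
T\phi(z)=\int_0^1d\phi_{\xi z}(Tz)\,d\xi=0,
\]
as required.

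Lemma \ref{criterion} now gives $x(t)\in(\ker T)_\C$. Hence $U(t)\subset\ker T$, and so $\ker T=\Gamma$. This proves the claim.

For $(a,a')\in\Gamma_\R$ the claim gives $|a|^2=|a'|^2$. So $\Gamma$ is the graph of a rational isometry $g$ commuting with $J$, which therefore preserves $\omega$. Since $U(t)$ projects onto $U(s)$ and onto $U(s')$, we have
\begin{equation}\label{carry}
g:W(s)\to W(s'),\qquad g\big(W(s)\cap L(s)\big)=W(s')\cap L(s'),\qquad gs^*=s'^* .
\end{equation}
As $\Gamma$ is special, $g$ is a partial symmetry. As $x(t)\in\Gamma_\C$, it maps $x(s)$ to $x(s')$. There are only finitely many $\Gamma$.

For the converse, extend $\omega$ to a pairing on $V\otimes_\Q\C$ with values in $\bigwedge^2_\Q\C$ by $(a\otimes\alpha,b\otimes\beta)\mapsto\omega(a,b)\,\alpha\wedge\beta$. Partial symmetries preserve it. By \eqref{point}, its value at $(x(s),x(s))$ is $2\big(\sum\lambda_i(s)\big)\wedge2\pi\ii$. This gives \eqref{rel}.
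\end{proof}

Put $\hat g=g\circ\pr_{W(s)}$, with blocks $\hat g_{ij}:V_j\to V'_i$. By \eqref{carry}, $\hat gL(s)\subset L(s')$, that is,
\begin{equation}\label{blocks}
\hat g_{ij}s_j\in\Q s'_i\quad\text{for all }i,j .
\end{equation}
Since $\hat gs^*=s'^*$, for each $i$ some $\hat g_{ij}$ is nonzero, hence invertible. So \emph{under \eqref{rel}, each slope of $s'$ is the image of a slope of $s$ under one of finitely many elements of $\mathrm{GL}_2(\Q)$.}

\subsection{All fillings}

\begin{proof}[Proof of Theorem \ref{main}]
(2) Apply Theorem \ref{refine} with $\M'=\M$. Compute the integral in Theorem \ref{NZ}(4) along a path in $\X_{W(s)}$ and along its image under $g$. The integrand is $\omega(x,dx)$, which $g$ preserves.

(3) Here $W(s)\ne V$. If $\pr_{W(s)}$ were block diagonal, $W(s)$ would be a sum of some of the $V_i$. It would then be all of $V$, since it contains $s^*$. So some block $V_j\to V_i$ with $i\ne j$ is nonzero. It maps $s_j$ into $\Q s_i$, because $\pr_{W(s)}L\subset L$. We include all these blocks in $\mathcal S$.

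(1) Suppose no finite sets $\mathcal S,\Sigma$ suffice. By countability there is a sequence of equivalent pairs $(s,s')$ such that no finite sets suffice for any subsequence. We may assume that each of the $2n$ slopes is constant or tends to infinity. Let $\mathcal N$ and $\mathcal N'$ be obtained from $\M$ by filling the constant slopes of $s$ and of $s'$. They are complements of geodesic links in hyperbolic manifolds, so they are hyperbolic (see \cite{Koj}).

The core of a constant slope is loxodromic in $\mathcal N$ or $\mathcal N'$. Otherwise, in the complete filling it would be trivial, parabolic, or homotopic to a multiple of another core. Let $\theta$ be the product of the exponentials of the complex lengths of these cores in $\mathcal N$, divided by the same product for $\mathcal N'$. By Theorem \ref{NZ}(2) and the equivalence of $s$ and $s'$, Lemma \ref{theta} applies to $\theta$ on $\mathcal N\sqcup\mathcal N'$. So along a subsequence the remaining slopes, viewed as long fillings of $\mathcal N$ and $\mathcal N'$, satisfy \eqref{rel}. By the statement following \eqref{blocks}, finite sets suffice for this subsequence, which is a contradiction.
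\end{proof}

In the last argument, the core of a constant slope has length tending to a positive limit. It follows that a filling equivalent to a sufficiently long one is itself long. To bound $N(s)$ for long $s$, it is therefore enough to count long fillings $s'$.

\section{Proof of Theorem \ref{count}}\label{counting}

The blocks of $\pr_{W(s)}$ and $\hat g$ between different classes vanish. So $W(s)$, $W(s')$ and $g$ split as direct sums over the classes. The summand of $g$ for a class $c$ is a partial symmetry for $\M$ with only the cusps of $c$ singled out, and it inherits the properties \eqref{carry}. Under (c), its domain is all of $\bigoplus_{i\in c}V_i$. We use only these facts, so we may count the slopes of $s'$ one class at a time. Thus we assume there is a single class, and write $w=w_c$.

\subsection{Cases (a) and (b)}

For primitive vectors $a\in V_j$ and $b\in V_i$, write $a\approx b$ if there is a rational isomorphism $A:V_j\to V_i$ commuting with $J$ such that $A(a/|a|^2)=b/|b|^2$. In case (b) we also require $A\mathcal C_j=\mathcal C_i$. This is an equivalence relation on slopes. For $i=j$, the map $A$ is a rational scalar in case (a), and a root of unity in case (b) by Lemma \ref{plane}. So a $\approx$-class contains at most $w/2$ slopes on each cusp, and these have the same length.

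\begin{lemma}
If $\hat g_{ij}\ne0$, then $s_j\approx s_i'$.
\end{lemma}

\begin{proof}
In case (a), by \eqref{blocks} a rational multiple $A$ of $\hat g_{ij}$ maps $s_j$ to $s_i'$. Then $A/\det A$ maps $s_j^*$ to $s_i'^*$.

In case (b), let $\Gamma$ be the graph of $g$, and let $\Lambda$ be the tangent space of $\X\times\X$ at a point $(y,y')\in(\X\times\X)_\Gamma$. It is Lagrangian and meets $\Gamma_\C$ in a Lagrangian subspace of $\Gamma_\C$, so $\pr_\Gamma\Lambda\subset\Lambda$. Now $\Lambda$ is the sum of the tangent lines to the $2n$ curves, and $\hat g/2$ is the block of $\pr_\Gamma$ from the first copy of $V$ to the second. Therefore
\[
\hat g_{ij}\big(T_{y_j}\mathcal C_j\big)=T_{y'_i}\mathcal C_i .
\]
By Lemma \ref{plane}, near $0$ we have $T_{y_j}\mathcal C_j=F_j$ only for $y_j=0$, and likewise for $\mathcal C_i$. So $y_j=0$ if and only if $y'_i=0$. Hence the projections of $\Gamma$ to $V_j$ in the first copy and to $V_i$ in the second have the same kernel. Both are onto, so they differ by an isomorphism $A:V_j\to V_i$. It maps $\mathcal C_j$ to $\mathcal C_i$ and $s_j^*$ to $s_i'^*$.
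\end{proof}

By the lemma, for each $\approx$-class $E$ the map $\hat g$ sends $\sum_{s_j\in E}s_j^*$ to $\sum_{s'_i\in E}s_i'^*$. Since $\hat g$ does not increase norms, and the same argument applies to $g^{-1}$,
\begin{equation}\label{weights}
\sum_{s'_i\in E}|s'_i|^{-2}=\sum_{s_j\in E}|s_j|^{-2}.
\end{equation}
Let $E_1,E_2,\dots$ be the $\approx$-classes met by $s$. Given $s'$, order the cusps by listing first those with $s'_i\in E_1$, then those with $s'_i\in E_2$, and so on. The positive number $|s'_i|^{-2}$ depends only on $i$ and on the $\approx$-class of $s'_i$. So \eqref{weights} determines where each group ends, and the ordering determines the $\approx$-class of every $s'_i$. This leaves at most $n!\,(w/2)^n$ possibilities for $s'$.

\subsection{Case (c)}

Let $G$ be the group of partial symmetries with domain $V$, and $G_0$ the subgroup permuting the $V_i$. By Lemma \ref{plane}, $|G_0|\le w^nn!$. It suffices to prove
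\begin{equation}\label{G0}
N(s)\le|G_0|/2^n .
\end{equation}

\begin{lemma}
The group $G$ is finite.
\end{lemma}

\begin{proof}
For $g\in G$, let $Z_g\subset X\times X$ be the Zariski closure of $\{\exp(y,gy):y\in\X\}$. It has dimension $n$. Its smallest coset is the subtorus given by the graph of $g$, so $\delta_0(Z_g)=n$.

Choose $y\in\X$ such that $\exp y$ and $\exp gy$ are smooth points of $X$. Near $\exp(y,gy)$, the variety $X\times X$ coincides with $\exp(\X\times\X)$. So an irreducible $Z$ with $Z_g\subsetneq Z\subset X\times X$ has a smooth point whose tangent space $\Lambda$, in logarithmic coordinates, satisfies $\Lambda\cap\overline\Lambda=0$. The tangent space of a coset containing $Z$ contains $\Lambda\oplus\overline\Lambda$, so $\delta_0(Z)\ge\dim Z>n$. Thus $Z_g$ is geodesic-optimal, and Theorem \ref{cited}(2) applies.
\end{proof}

A \emph{frame} in a subgroup of $\mathrm O(n)$ is a set of $n$ reflections with mutually orthogonal normals.

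\begin{lemma}\label{frames}
A finite group $H\subset\mathrm O(n)$ contains at most $|H|/2^n$ frames.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For a reflection $\rho\in H$, let $H_\rho\subset\mathrm O(n-1)$ be the stabilizer of a normal vector. The centralizer of $\rho$ is $C(\rho)=\langle\rho\rangle\times H_\rho$. Frames containing $\rho$ correspond to frames of $H_\rho$, so there are at most $|C(\rho)|/2^n$ of them. Summing over a conjugacy class of reflections gives $|H|/2^n$. There are at most $n$ such classes, since every reflection is conjugate to a simple reflection of the reflection subgroup of $H$. Each frame has been counted $n$ times.
\end{proof}

Let $H$ be the stabilizer of $L=L(s)$ in $G$. It acts faithfully and orthogonally on $L_\R$. Let $\Omega$ be the set of $g\in G$ for which $gL$ is a sum of lines, one in each $V_i$. By \eqref{carry}, $N(s)\le|\Omega|/|H|$.

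Let $\iota_i\in G$ be the change of sign on $V_i$. For $g\in\Omega$, the elements $g^{-1}\iota_ig$ form a frame of $H$. If $g$ and $g'$ give the same frame, then $g'g^{-1}$ permutes the $\iota_i$ by conjugation, so it lies in $G_0$. Lemma \ref{frames} gives $|\Omega|\le|G_0||H|/2^n$, and \eqref{G0} follows.

\subsection{Sharpness}

We isolate cusps by rigid surfaces, an idea from \cite{NR}. Frigerio \cite{Fri} found similar families of fillings, obtained by rotating and permuting slopes, for manifolds with geodesic boundary.

Take the hexagonal circle packing of $\C$, together with the dual circles through the three tangency points around each interstice. The part of $\mathbb H^3$ above the hemispheres on all these circles is a right-angled ideal polyhedron. Its quotient by the translation lattice has a torus cusp $T$, one hexagonal face and two triangular faces. Double it along the hexagonal face. The result $\mathcal P$ is an oriented hyperbolic manifold of finite volume, bounded by two totally geodesic thrice-punctured spheres. The rotation of order $6$ of the packing acts on $\mathcal P$, and permutes the slopes on $T$ in orbits of size $3$.

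Glue $n$ copies of $\mathcal P$ in a cycle, by orientation-reversing isometries of the boundary components, and single out the $n$ copies of $T$. This defines $\M$.

For a long slope $a$ on $T$, the filling $\mathcal P_a$ is hyperbolic with totally geodesic boundary: fill the double of $\mathcal P$ symmetrically and apply Mostow rigidity. The complex length $\lambda(a)$ of its core is invariant under the rotation. Since the thrice-punctured sphere has a unique hyperbolic structure, $\M_s$ is the isometric union of the $\mathcal P_{s_i}$. Hence $\lambda_i(s)=\lambda(s_i)$.

Choose the $s_i$ in distinct rotation orbits, with no two related by $\mathcal S$. Then (c) holds by Theorem \ref{main}(3). Rotating and permuting the $s_i$ gives $3^nn!$ fillings with the same pseudo complex volume. This completes the proof of Theorem \ref{count}.\qed

\section{Proof of Theorem \ref{two}}\label{twocusps}

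\subsection{Preparations}

We need to count critical points on a single level. The dynamical step below is that of Khavinson and Neumann \cite[Proposition 1]{KN}. We call $[1:0]$ and $[0:1]$ the \emph{poles} of $\mathbb P^1(\C)$. They are the fixed points of $\iota[z_1:z_2]=[z_1:-z_2]$.

\begin{lemma}\label{crit}
Let $\Theta(z_1,z_2)$ be a nonzero form of degree $d$, even in each variable, with $k\ge3$ distinct zeros in $\mathbb P^1(\C)$. For any $c>0$, the function $\eta=|\Theta(z)|^2/|z|^{2d}$ on $\mathbb P^1(\C)$ has at most $3d-8$ critical points of value $c$ other than the poles.
\end{lemma}

\begin{proof}
The critical points with $\eta>0$ are fixed points of the antiholomorphic map $R=[\overline{\partial_1\Theta}:\overline{\partial_2\Theta}]$. After cancelling common factors, $R$ has degree $k-1\ge2$. In unitary coordinates centered at such a point, $\Theta(1,t)$ is proportional to $1+at^2+\cdots$, and
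\[
\log\eta=\mathrm{const}+2\,\mathrm{Re}(at^2)-d|t|^2+O(|t|^3),\qquad R(t)=\overline{2at/d}+O(|t|^2).
\]
So those that are repelling for $R$ are nondegenerate saddles of $\eta$. In particular, local maxima of $\eta$ are non-repelling.

A non-repelling fixed point of $R$ is an attracting or parabolic fixed point of $R\circ R$. By Fatou's theorem it attracts the orbit of a ramification point of $R$. There are $2k-4$ ramification points, counted with multiplicity. So the number $\nu$ of non-repelling fixed points is at most $2k-4$. Moreover $R$ commutes with $\iota$, so its local degree at each pole is odd. A non-repelling pole therefore attracts an even number of ramification points, and in that case $\nu\le2k-5$.

On the level $c$, let $\sigma$ critical points be repelling and $\nu_0$ non-repelling. If $\sigma=0$ we are done, since $2k-4\le3d-8$. Otherwise the level set, with its isolated points removed, is a finite graph with even valences and at least $\sigma$ vertices of valence $4$. By Euler's formula, the complement of the level set has at least $\sigma+2$ components. Since $\log\eta$ is strictly superharmonic where $\eta>0$, each component contains a zero of $\Theta$ or a local maximum of value greater than $c$. If there are $\nu_+$ such maxima, then $\sigma+2\le k+\nu_+$. Hence
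\[
\sigma+\nu_0\le k-2+\nu_++\nu_0\le k-2+\nu\le3d-6 .
\]

The critical points off the poles come in pairs, and $d$ is even. So it remains to rule out that there are exactly $3d-6$ of them. In that case all the inequalities above are equalities. No pole is a zero, since such a zero would be multiple while $k=d$. No pole is a local maximum, since $\nu=2k-4$. No pole lies on the level $c$, since it would be one more critical point there. The component containing a pole is $\iota$-invariant and contains exactly one of the $k+\nu_+$ zeros and maxima. That point is fixed by $\iota$, so it is a pole, which is a contradiction.
\end{proof}

\subsection{Proof}

If the core lengths are independent, then $N(s)\le|G_0|/4\le w^2/2$ by \eqref{G0}. Suppose in addition that $d=4$ and $w=6$. By Lemma \ref{plane}, one of the curves $\mathcal C_i$ has only the automorphisms $\pm1$. If $G_0$ exchanges the cusps, the same holds for both curves and $|G_0|\le8$. Otherwise $|G_0|\le12$. In either case $N(s)\le3$.

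Now let the core lengths be dependent. Their real parts are positive, so $\dim U(s)=1$ and $\dim W(s)=2$. Since $\X$ is Lagrangian, there is a function $\Psi$ on $F$ with $\Psi(0)=0$ and $d\Psi_z=\omega(\cdot,\phi(z))$. In unitary coordinates $z_i$ on $F_i$, it is even in each variable. Its quartic part is a nonzero constant times that of $\Phi$, after rescaling the variables. Its restriction to $F_i$ vanishes to the same order as $\Phi-\tau_iu_i^2$ on the $u_i$-axis, because both orders are one more than the order of $\phi|_{F_i}$. So the part $\Theta$ of $\Psi$ of degree $d$ contains $z_1^d$ or $z_2^d$.

To each $s'$ equivalent to $s$, with each of its four choices of signs, assign the unit vector $\alpha=\zeta(s')/|\zeta(s')|$, where $\zeta$ is as in \eqref{zeta}. By \eqref{carry}, $g\zeta(s)=\zeta(s')$. Thus $|\zeta(s')|=|\zeta(s)|$, and $\alpha$ determines $s'$. We obtain a set $\mathcal A$ of $4N(s)$ unit vectors with nonzero coordinates, stable under changes of sign.

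The vector $\alpha$ spans $F_{W(s')}$, so $\phi(t\alpha)$ is a multiple of its complex conjugate. Hence $d\Psi_{t\alpha}$ vanishes on $\alpha^\perp$. Also $\Psi\circ g=\Psi$ on $F_{W(s)}$, so $\Psi(t\alpha)$ is the same function of $t$ for all $\alpha\in\mathcal A$. Taking the terms of degree $d$ and using Euler's identity, we find a constant $\kappa$ with
\begin{equation}\label{eigen}
\Theta(\alpha)=\kappa,\qquad\partial_i\Theta(\alpha)=d\,\kappa\,\overline{\alpha_i}\qquad(\alpha\in\mathcal A,\ i=1,2).
\end{equation}
By Lemma \ref{plane}, two vectors of $\mathcal A$ on the same line differ by a root of unity in $K$. If $\kappa\ne0$, it is also a $d$-th root of unity. We distinguish three cases.

\begin{enumerate}
\item[(i)] Suppose $\kappa=0$. The lines spanned by $\mathcal A$ are multiple zeros of $\Theta$ and come in pairs. There are at most $2\lfloor d/4\rfloor$ of them, so $N(s)\le\frac w2\lfloor d/4\rfloor$. This is $w/2$ for $d=4$. For $d\ge6$ it is at most $3d/4\le(3d-8)/2\le\gcd(d,w)(3d-8)/4$.

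\item[(ii)] Suppose $\kappa\ne0$ and $\Theta$ has at least three distinct zeros. By \eqref{eigen}, the lines are critical points of $\eta$ of value $|\kappa|^2$, other than the poles. Lemma \ref{crit} gives $4N(s)\le\gcd(d,w)(3d-8)$.

\item[(iii)] Suppose $\kappa\ne0$ and $\Theta$ has at most two distinct zeros. As $\Theta$ is even and contains a pure power, $\Theta=(az_1^2+bz_2^2)^{d/2}$. With $\mu=a\alpha_1^2+b\alpha_2^2$, equation \eqref{eigen} reads
\[
a\,\alpha_1/\overline{\alpha_1}=b\,\alpha_2/\overline{\alpha_2}=\mu,\qquad\mu^{d/2}=\kappa .
\]
The number $\alpha_i/\overline{\alpha_i}$ determines the slope $s'_i$, and the quotient of two such numbers for the same cusp lies in $K$. So $\mu$ determines the filling and takes at most $\gcd(d/2,w)$ values. Thus $N(s)\le\gcd(d,w)\le\gcd(d,w)(3d-8)/4$.
\end{enumerate}
This proves the general bound. The quantity $\gcd(d,w)(3d-8)/4$ is at most $4,15,16,11$ for $d=4,6,8,10$. For $d=4$ the three cases give $N(s)\le\max\{w/2,\gcd(4,w)\}$, which completes (1).

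For (2), the equations \eqref{eigen} hold equally for the quartic part of $\Psi$, a nonzero multiple of $z_1^2z_2^2$. They show that $|\alpha_1|=|\alpha_2|$ and that $\alpha_1^2\alpha_2^2$ is constant on $\mathcal A$. Fix $\beta\in\mathcal A$. Then $(\alpha_1^2,\alpha_2^2)=(y\beta_1^2,y^{-1}\beta_2^2)$ for a number $y$ that determines the filling. After this substitution, $\Theta(\alpha)-\kappa$ is a Laurent polynomial in $y$ with exponents between $-d/2$ and $d/2$. It is nonzero, since $\Theta$ contains a pure power. Each $y$ that occurs is a multiple zero, by \eqref{eigen} and because $(\alpha_1,-\alpha_2)\perp\alpha$. Hence $N(s)\le d/2$.\qed

\end{document}
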